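\documentclass[aps,pre,reprint,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent\textit{Proof.}\;}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Error-Free Algebraic Prediction of Lobe Switching in the Lorenz System:\\
Topological Entropy as the Optimal Growth Rate of the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polynomial signals derived from history-dependent conservation laws were recently reported to detect lobe switches of the Lorenz system with $99.2\%$ sensitivity and a $0.3\%$ false-positive rate. This work proves that both errors can be removed, at every lead time, and determines the cost. For all positive parameters, every compact forward-invariant region, every lead time $T$ and every timing tolerance $\varepsilon$, there is a polynomial whose sign announces every switch a time $T$ in advance and never gives a false alarm. For each $\eta>0$ its degree is at most $C_\eta e^{(h+\eta)T}\varepsilon^{-\eta}$, where $h$ is the topological entropy of the region. At the canonical parameters $(10,28,8/3)$ this exponent is optimal: the least possible degree is $e^{(h+o(1))T}$, even if the predictor has to work only on the attractor, and whether $\varepsilon$ is fixed or exponentially small. For short warnings, the quadratic $-x(3x+2y)$ is already error-free on the attractor, with latency between $0.042$ and $0.082$.
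\end{abstract}

\maketitle

\section{Introduction}

A forecast of a sudden transition can fail by missing the event, by announcing one that does not occur, or by getting the time wrong. In a chaotic system all three failures become harder to avoid as the warning is issued earlier. One would like to know how complicated a forecasting rule must be to avoid them altogether.

The usual test case is the Lorenz system~\cite{Lorenz}, in which a change of sign of $x$ represents the reversal of a convection roll. Rules for anticipating these lobe switches have been based on bred vectors~\cite{Evans,Lynch}, on successive extrema and energy maxima~\cite{Yadav,Pasini}, and on the alignment of covariant Lyapunov vectors~\cite{Brugnago}. They concern the next reversal or the length of the next regime, and their skill is measured on simulated trajectories.

Toledo proposed an algebraic approach~\cite{Toledo1,Toledo2}. A polynomial $P(x,y,z)$ is completed to a conserved quantity $K=P+v$ by an auxiliary variable obeying $\dot v=Q=-\dot P$. Reference~\cite{Toledo2} lists eighteen such invariants and reports that spikes of one quartic $Q$ mark the switches with $99.2\%$ sensitivity and $0.3\%$ false positives, a spike counting as correct if a switch lies within $0.5$ time units on either side. It also fits an amplitude--latency law to the events with latency below $0.45$, about $62\%$ of the total. These findings are numerical.

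As that paper notes, every polynomial can be completed in this way. We therefore ask what the whole family of polynomial invariants can achieve. Can the errors be zero? Can the warning be arbitrarily early? What degree is needed?

The central finding is that error-free predictors exist at every lead time $T$, and that on the Lorenz attractor $\Lambda$ their least degree $D$ obeys
\begin{equation}
\lim_{T\to\infty}\frac{\ln D}{T}=h(\Lambda),
\label{eq:law}
\end{equation}
where $h$ denotes topological entropy.

The proof draws on several earlier ideas. The upper bound combines the smooth parametrizations of Yomdin and Gromov~\cite{Yomdin,Gromov,Buzzi,YomdinSurvey} with a device of Beigel, Reingold and Spielman~\cite{BRS}, who merged sign tests by means of Newman's rational approximations~\cite{Newman}. Lower bounds obtained by counting oscillations are known for neural networks that approximate interval maps, where they have been related to entropy~\cite{Bu,Sanford}. Our setting has an additional difficulty: the predictor is constrained only on a fractal set, so its zeros cannot simply be counted on a line. We are not aware of an earlier result that identifies the growth rate of a prediction degree with the entropy.

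Section~\ref{sec:method} defines the problem, states the theorems, and gives the quadratic predictor. Section~\ref{sec:upper} constructs predictors for arbitrary lead times. Section~\ref{sec:lower} proves optimality, and Sec.~\ref{sec:discussion} discusses consequences and limitations.

\section{Extension of the Algebraic Method}
\label{sec:method}

\subsection{Exact Predictors}

Let $\phi_t$ be the flow of
\begin{equation}
\dot x=\sigma(y-x),\quad \dot y=x(\rho-z)-y,\quad \dot z=xy-\beta z,
\label{eq:lorenz}
\end{equation}
with $\sigma,\rho,\beta>0$. The $z$-axis is invariant, and its points tend to the origin. An orbit \emph{switches} at time $t$ if $x(t)=0$ and $y(t)\ne0$. Since $\dot x=\sigma y$ there, the switches are exactly the sign changes of $x$.

Let $X\subset\mathbb R^3$ be compact and forward invariant, and let $h(X)$ be the topological entropy of $\phi_1$ on $X$. For $T\ge\varepsilon>0$, a polynomial $P$ is an \emph{exact $(T,\varepsilon)$-predictor} on $X$ if, for every $p\in X$:
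\begin{enumerate}
\item[(i)] if the orbit of $p$ switches at time $T$, then $P(p)>0$;
\item[(ii)] if $P(p)>0$, then the orbit of $p$ switches at some time in $(T-\varepsilon,T+\varepsilon)$.
\end{enumerate}
Applied at each point of a trajectory, (i) says that no switch is missed, and (ii) says that no alarm is false and that the timing error is below $\varepsilon$. In terms of the invariant $K=P+v$, the alarm is on precisely when $v<K$. We write $D_X(T,\varepsilon)$ for the least degree of an exact predictor.

\begin{theorem}\label{thm:upper}
For all $\sigma,\rho,\beta>0$, every compact forward-invariant $X$ and every $\eta>0$, there is a constant $C$ such that
\begin{equation}
D_X(T,\varepsilon)\le C\,e^{(h(X)+\eta)T}\varepsilon^{-\eta}
\end{equation}
for all $0<\varepsilon\le1$ and $T\ge\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $(\sigma,\rho,\beta)=(10,28,8/3)$. Let $X$ be the Lorenz attractor $\Lambda$, or any compact forward-invariant subset of its basin containing $\Lambda$. For any fixed $A,\varepsilon_0>0$,
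\begin{equation}
\lim_{T\to\infty}\frac{\ln D_X(T,\varepsilon)}{T}=h(\Lambda)>0,
\end{equation}
uniformly for $e^{-AT}\le\varepsilon\le\varepsilon_0$.
\end{theorem}

Below, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Regularization of the Switching Surface}

Crossings of $x=0$ become arbitrarily slow near the $z$-axis. To remove this degeneracy, set, off the axis,
\begin{equation}
I=x^2+y^2,\quad a=\frac{y^2-x^2}{I},\quad b=\frac{2xy}{I},
\label{eq:lift}
\end{equation}
and write $a=\cos\psi$, $b=\sin\psi$. The phase $\psi$ is a doubled Pr\"ufer angle; the doubling is the symmetry reduction used in Ref.~\cite{Miranda}. Equations~\eqref{eq:lorenz} become
\begin{align}
\dot I&=I\,[(\sigma+\rho-z)b-\sigma(1-a)-(1+a)],\notag\\
\dot a&=-\omega b,\qquad \dot b=\omega a,\qquad \dot z=\tfrac12 Ib-\beta z,
\label{eq:lifted}
\end{align}
where
\begin{equation}
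\omega=\dot\psi=\sigma(1+a)-(\sigma-1)b+(z-\rho)(1-a).
\label{eq:omega}
\end{equation}
This is a polynomial system for $\xi=(I,a,b,z)\in\mathbb R^4$. Switches correspond to $\psi\in2\pi\mathbb Z$, where $\dot\psi=2\sigma$. Each such level is therefore crossed at most once, upward, and at the same speed.

Let $\widehat X$ be the closure of the image of $X\setminus\{x=y=0\}$. It is compact and forward invariant under Eq.~\eqref{eq:lifted}.

\begin{proposition}\label{prop:entropy}
The entropy of Eq.~\eqref{eq:lifted} on $\widehat X$ is at most $h(X)$.
\end{proposition}

\begin{proof}
By the variational principle it suffices to consider an ergodic measure of the time-one map. It is carried by $I=0$ or by $I>0$. On $I=0$ we have $\dot z=-\beta z$, so the measure lives on the circle $I=z=0$, and a circle homeomorphism has zero entropy.

On $I>0$ the map~\eqref{eq:lift} is the two-to-one quotient by the symmetry $\mathcal R(x,y,z)=(-x,-y,z)$. Giving the two preimages equal weight exhibits the measure as a factor of an invariant measure on $X\cup\mathcal RX$. Its entropy is thus at most $h(X\cup\mathcal RX)=h(X)$.
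\end{proof}

\subsection{An Explicit Quadratic Precursor}

For short warnings, a classical Riccati comparison gives a predictor in closed form. At the canonical parameters, take
\begin{align}
P_*&=-x(3x+2y),\notag\\
Q_*&=-\dot P_*=20y^2+38xy-4x^2-2x^2z.
\end{align}

\begin{proposition}\label{prop:quadratic}
On every orbit that is bounded for all real times, and in particular on $\Lambda$, the maximal time intervals with $P_*>0$ are in one-to-one correspondence with the switches. Each interval ends at its switch and has length between $0.042$ and $0.082$.
\end{proposition}

\begin{proof}
The functions $V_1=z-x^2/20$ and $V_2=y^2+(z-28)^2$ satisfy
\begin{align*}
\dot V_1&=-\beta V_1+(1-\beta/20)x^2\ge-\beta V_1,\\
\tfrac12\dot V_2&=-y^2-\beta z(z-\rho)\le-V_2+\frac{\beta^2\rho^2}{4(\beta-1)}.
\end{align*}
The last fraction is below $29^2$. Integrating from $t=-\infty$ gives $0\le z\le57$.

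Where $x\ne0$, the variable $\chi=4.5-10y/x$ obeys
\[
\dot\chi=\chi^2+10z-300.25,
\]
and $P_*>0$ is equivalent to $\chi>19.5$. For $\chi\ge19.5$ we have $\dot\chi\ge\chi^2-300.25>0$. Hence $\chi$ increases to $+\infty$ in finite time, which is a switch. Conversely, $\chi\to+\infty$ just before every switch. The time $\Delta t$ needed to go from $19.5$ to $+\infty$ satisfies
\[
\int_{19.5}^\infty\frac{d\chi}{\chi^2+269.75}\le\Delta t\le\int_{19.5}^\infty\frac{d\chi}{\chi^2-300.25}.
\]
These elementary integrals equal $0.0426\ldots$ and $0.0816\ldots$.
\end{proof}

\section{Predictors for Arbitrary Lead Times}
\label{sec:upper}

After regularization, direct polynomial approximation would give a degree of order $e^{LT}/\varepsilon$, with $L$ a Lipschitz constant of the vector field. To replace $L$ by the entropy, we describe the forecast by about $e^{hT}$ tests of bounded algebraic complexity and then merge them.

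\subsection{Merging Algebraic Tests}

\begin{proposition}\label{prop:merge}
Let $E(G,\xi)$ be a continuous semialgebraic function on a product $\mathcal G\times\mathcal B$ of compact boxes. There is a constant $C$ with the following property. For any $G^1,\dots,G^N\in\mathcal G$ and $0<\Delta\le1/2$, some polynomial $R$ of degree at most $CN[\ln(2N/\Delta)]^C$ satisfies, on $\mathcal B$,
\begin{align*}
\min_jE(G^j,\xi)\le2\Delta&\ \Longrightarrow\ R(\xi)>0,\\
\min_jE(G^j,\xi)\ge3\Delta&\ \Longrightarrow\ R(\xi)<0.
\end{align*}
\end{proposition}

\begin{proof}
Treat $\Delta\in[0,1]$ as a further variable. The set $\{E\le2\Delta\}$ is closed and semialgebraic. Every such set is a finite union of sets defined by finitely many non-strict polynomial inequalities \cite[Thm.~2.7.2]{BCR}. It therefore equals $\{g\ge0\}$, where
\[
g=\max_i\min_k g_{ik}(G,\xi,\Delta)
\]
for a fixed finite list of polynomials $g_{ik}$.

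The continuous semialgebraic functions $(E-2\Delta)_+$ and $(-g)_+$ have the same zeros on $\mathcal G\times\mathcal B\times[0,1]$. The \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} gives $\nu,C_1>0$ with $(E-2\Delta)_+^\nu\le C_1(-g)_+$. Thus the nonnegative function
\[
B_j(\xi)=2\bigl(1+C_1\Delta^{-\nu}g(G^j,\xi,\Delta)\bigr)_+
\]
is at least $2$ where $E(G^j,\xi)\le2\Delta$, and vanishes where $E(G^j,\xi)\ge3\Delta$.

Each $B_j$ is built by a fixed number of maxima and minima from polynomials of bounded degree and of size at most $C\Delta^{-\nu}$. The maximum and minimum of $f_1,f_2$ are $(f_1+f_2\pm|f_1-f_2|)/2$. By Newman's theorem~\cite{Newman}, for $n\ge5$ a rational function of degree at most $n$, without poles on $[-1,1]$, approximates $|t|$ there within $3e^{-\sqrt n}$. Rescale it to an interval of half-length $C\Delta^{-\nu}$ and substitute it for each absolute value.

Maxima and minima do not amplify uniform errors, so the total error is at most $C\Delta^{-\nu}e^{-\sqrt n}$. For $n=\lceil C\ln^2(2N/\Delta)\rceil$ we obtain polynomials $U_j,V_j$ of degree at most $n^C$ such that
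\[
V_j\ne0,\qquad |B_j-U_j/V_j|\le\frac1{2N}\quad\text{on }\mathcal B.
\]
The sum $\sum_jU_j/V_j$ is at least $3/2$ in the first case of the proposition and at most $1/2$ in the second. Hence
\[
R=\Bigl(\sum_jU_j/V_j-1\Bigr)\prod_jV_j^2
\]
has the required signs and degree.
\end{proof}

\subsection{An Entropy Bound for Smooth Flows}

The next statement is not specific to the Lorenz system.

\begin{proposition}\label{prop:general}
Let $\Phi_t$ be the flow of a $C^\infty$ vector field on $\mathbb R^m$, let $Y$ be a compact forward-invariant set of entropy $h$, and let $\Sigma$ be a nonempty closed semialgebraic set. For every $\eta>0$ there is a constant $C$ such that, for all $T>0$ and $0<\kappa\le1$, some polynomial $R$ of degree at most $Ce^{(h+\eta)T}\kappa^{-\eta}$ satisfies, for $\xi\in Y$,
\[
\Phi_T\xi\in\Sigma\ \Rightarrow\ R(\xi)>0\ \Rightarrow\ \dist(\Phi_T\xi,\Sigma)\le\kappa.
\]
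\end{proposition}

Call a $C^r$ map $[0,1]^m\to\mathbb R^m$ an \emph{$r$-chart} if its derivatives of orders $1,\dots,r$ are bounded by $1$. We use the Yomdin--Gromov reparametrization lemma~\cite{Yomdin,Gromov,Burguet} in the following form.

\begin{quote}
Suppose the derivatives of $f:\mathbb R^m\to\mathbb R^m$ of orders $1,\dots,r$ are bounded by $M\ge1$. If $\gamma$ is an $r$-chart and $B$ a unit ball, then $(f\circ\gamma)^{-1}(B)$ is covered by the images of at most $C_rM^{m/r}$ maps $\theta$ of the cube into itself, with $\theta$ and $f\circ\gamma\circ\theta$ both $r$-charts. The constant $C_r$ depends only on $r$ and $m$.
\end{quote}

After a further subdivision, absorbed into $C_r$, the composition of any $r$-chart with $\theta$ is again an $r$-chart.

\medskip
\begin{proof}
Cut off the vector field outside a ball containing $Y$, and let $L\ge1$ be a Lipschitz constant for it. Choose $r$ with $mL/r\le\eta$, and then $\tau\ge1$ with $\ln C_r\le\eta\tau$.

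\emph{Charts.} This step is standard~\cite{Gromov,Buzzi}. Magnifying space by $1/\delta$ multiplies the $k$th derivative of $\Phi_t$ by $\delta^{k-1}$. For small fixed $\delta<1$, the magnified maps $\Phi_t$, $0\le t\le\tau$, therefore satisfy the hypothesis of the lemma with $M=e^{L\tau}$.

By the definition of entropy, $Y$ is covered by at most $Ce^{(h+\eta)T}$ Bowen balls, each consisting of the points that stay within $\delta$ of one orbit during $[0,T]$. In magnified coordinates, cover such a ball by $2^m$ unit cubes. Apply the lemma $n=\lceil T/\tau\rceil$ times with $f=\Phi_{T/n}$, centering the successive unit balls on the reference orbit. This produces at most
\[
2^m\bigl(C_re^{mL\tau/r}\bigr)^n\le Ce^{2\eta T}
\]
charts. Undoing the magnification only decreases their derivatives. Thus $Y$ is covered by the images of at most $Ce^{(h+3\eta)T}$ maps $\gamma$ such that $\gamma$ and $\Phi_T\circ\gamma$ are $r$-charts.

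\emph{Polynomial charts.} Put $\Delta=\kappa e^{-LT}/8$. Divide each parameter cube into at most $C\Delta^{-m/r}$ equal subcubes, rescale each to $[0,1]^m$, and discard those whose image misses $Y$. By Taylor's theorem, each resulting chart $\gamma_j$ has polynomial maps $G^j_0,G^j_1$ of degree below $r$ with
\[
|\gamma_j-G^j_0|\le\Delta,\qquad|\Phi_T\circ\gamma_j-G^j_1|\le\Delta.
\]
The images of $\gamma_j$ and $\Phi_T\circ\gamma_j$ both meet $Y$, and their derivatives are bounded. So the coefficients of $G^j=(G^j_0,G^j_1)$ lie in a box $\mathcal G$ independent of $T$ and $\kappa$. The number of charts is
\[
N\le Ce^{(h+4\eta)T}\kappa^{-\eta}.
\]

\emph{Tests.} On a box $\mathcal B\supset Y$, define
\[
E(G,\xi)=\min_{u\in[0,1]^m}\bigl\{|\xi-G_0(u)|+\dist(G_1(u),\Sigma)\bigr\}.
\]
This function is continuous, is semialgebraic by the Tarski--Seidenberg theorem, and does not depend on $T$ or $\kappa$. Let $R$ be given by Proposition~\ref{prop:merge}.

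If $\xi\in Y$ and $\Phi_T\xi\in\Sigma$, write $\xi=\gamma_j(u)$. Then $E(G^j,\xi)\le2\Delta$, so $R(\xi)>0$.

If $R(\xi)>0$, then $E(G^j,\xi)<3\Delta$ for some $j$. For a minimizing $u$, both $|\xi-\gamma_j(u)|$ and $\dist(\Phi_T\gamma_j(u),\Sigma)$ are at most $4\Delta$. Gronwall's inequality gives
\[
\dist(\Phi_T\xi,\Sigma)\le4\Delta(e^{LT}+1)\le\kappa.
\]

Finally, $\ln(2N/\Delta)\le C(1+T+|\ln\kappa|)$, so that $\deg R\le Ce^{(h+5\eta)T}\kappa^{-2\eta}$. Replacing $\eta$ by $\eta/5$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By Eq.~\eqref{eq:omega} and compactness, there is $\psi_0\in(0,1)$ such that $\dot\psi\ge\sigma$ at every point of $\widehat X$ whose phase is within $\psi_0$ of $2\pi\mathbb Z$. Apply Proposition~\ref{prop:general} to Eq.~\eqref{eq:lifted} with
\[
Y=\widehat X,\quad\Sigma=\{a=1,\,b=0\},\quad\kappa=\tfrac14\varepsilon\min(\psi_0,\sigma).
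\]
A switch at time $T$ forces $R>0$. Conversely, $R>0$ implies that $\psi(T)$ is within $2\kappa<\psi_0$ of a multiple of $2\pi$. Following the orbit forward or backward from time $T$, the phase reaches that multiple within a time $2\kappa/\sigma<\varepsilon$.

Let $d=\deg R$ and set $P=I^{d+1}R(I,a,b,z)$. By Eq.~\eqref{eq:lift}, $P$ is a polynomial in $(x,y,z)$ of degree at most $4d+2$. It has the sign of $R$ off the $z$-axis, and it vanishes on the axis, where no switch occurs. Hence $P$ is an exact predictor, and Proposition~\ref{prop:entropy} gives the stated bound.\hfill$\square$

\section{Optimality on the Attractor}
\label{sec:lower}

We now fix the canonical parameters. The plan is to show that an exact predictor has exponentially many zeros on \emph{every} unstable arc of a horseshoe, whereas a polynomial of degree $d$ has $O(d\ln d)$ zeros on \emph{some} such arc.

\subsection{Known Structure of the Attractor}

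We use two published results.

\emph{Singular hyperbolicity.} By Tucker's theorem~\cite{Tucker} (see also Ref.~\cite{AP}), $\Lambda$ is a singular-hyperbolic attractor containing the origin. In particular, it is the $\omega$-limit set of one of its points, it contains the unstable manifolds of its points, and it carries a continuous family of local strong stable curves.

\emph{Approximation by horseshoes.} The entropy $h(\Lambda)$ is positive and is the supremum of $h(H)$ over horseshoes $H\subset\Lambda$. This is Katok's theorem~\cite{Katok} in its version for singular flows; see \cite[Thms.~C and~4.1]{PYY} and \cite[Sec.~4]{STVW}. Here a horseshoe is a compact, invariant, transitive, locally maximal hyperbolic set of positive entropy without equilibria.

Fix such an $H$, a periodic orbit $\Gamma\subset H$ of period $\ell$, and a point $p\in\Gamma$. For $w\in H$, let $W^u_\delta(w)$ and $W^s_\delta(w)$ be the closed strong unstable and strong stable arcs of arclength radius $\delta$. All radii are taken small. The unstable arcs lie in $\Lambda$. They avoid the $z$-axis, because their backward orbits approach $H$, while the axis is closed, invariant and disjoint from $H$.

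We also need three standard properties of hyperbolic sets~\cite{FH}.

(H1) The arcs depend continuously on $w$ in the $C^1$ topology. There is $c_0\ge1$ such that $\phi_{-t}W^u_\delta(w)\subset W^u_{c_0\delta}(\phi_{-t}w)$ for $t\ge0$, and likewise for stable arcs in forward time.

(H2) For each $\kappa>0$ there is $S>0$ such that, for all $w,w'\in H$, some point of $W^u_\kappa(w)\cap H$ reaches $W^s_\kappa(w')$ at a time in $[0,S]$. Indeed, transitivity and compactness give an orbit segment of bounded length from near $w$ to near $w'$, and the local product structure adjusts its two ends.

(H3) For small $\delta$, there are uniformly bounded holomorphic maps $\gamma_w$ from the unit disc to $\mathbb C^3$ with $W^u_{2\delta}(w)\subset\gamma_w([-\frac12,\frac12])$. Indeed, Perron's method obtains the arc from a contraction on exponentially decaying backward sequences, with the unstable coordinate as parameter. Since $\phi_1$ is holomorphic on a complex neighborhood of $H$, the same map contracts complex sequences, uniformly in $w$. Its fixed point is then holomorphic in the parameter.

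\subsection{Alternation Along Unstable Arcs}

Two points are \emph{$(t,\delta)$-separated} if their orbits are more than $\delta$ apart at some time in $[0,t]$.

\begin{proposition}\label{prop:count}
For $0<\alpha<h(H)$ there is $\delta_*>0$ with the following property. Given $\delta,\delta'>0$, for all large $t$ and all $w\in H$, the set $W^u_\delta(w)\cap H$ contains at least $e^{\alpha t}$ pairwise $(t,\delta_*)$-separated points whose time-$t$ images are within $\delta'$ of $\Gamma$.
\end{proposition}

\begin{proof}
Fix $\alpha'\in(\alpha,h(H))$. Choose $\delta_*$ so that, for all large $t'$, the set $H$ has a $(t',2\delta_*)$-separated subset with at least $e^{\alpha't'}$ points. Take $\kappa$ small, take $S$ from (H2), and put $t'=t-2S$.

For each $u$ in the separated subset, apply (H2) to the pair $(\phi_{t'}u,p)$ and flow the resulting point back by $t'$. This gives $\tilde u\in H$ whose orbit stays within $c_0\kappa$ of that of $u$ during $[0,t']$, and within $c_0\kappa$ of $\Gamma$ from time $t'+S$ on.

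Now apply (H2) to $(w,\tilde u)$. This gives $w_u\in W^u_\kappa(w)\cap H$ which, after a delay $s_u\in[0,S]$, follows $u$ within $2c_0\kappa$ for a time $t'$. At time $t$ it is within $2c_0\kappa$ of $\Gamma$.

At least a fraction $1/\lceil S/\kappa\rceil$ of the delays lie in one interval of length $\kappa$. Any two of the corresponding points separate by more than $2\delta_*-C\kappa$ before time $t$, where $C$ depends only on $c_0$ and the maximal speed on $H$. For small $\kappa$ they have all the required properties, and for large $t$ there are at least $e^{\alpha t}$ of them.
\end{proof}

Separation of orbits does not by itself force their switching times to differ. For that we use the equilibrium at the origin.

\begin{proposition}\label{prop:both}
Given $\varepsilon,\delta_1>0$, there are $t_0>\varepsilon$ and $\delta'>0$ with the following property. If $w\in H$ is within $\delta'$ of $\Gamma$, then $W^u_{\delta_1}(w)$ contains a point that switches at time $t_0$ and a point with no switch in $[t_0-\varepsilon,t_0+\varepsilon]$.
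\end{proposition}

\begin{proof}
Choose an unstable arc $J$ centered at $p$, so short that $\phi_sJ\subset W^u_{\delta_1/2}(\phi_sp)$ for $0\le s\le\ell$. Take a point of $\Lambda$ close to $p$ whose $\omega$-limit set is $\Lambda$. By transversality, its strong stable curve meets the surface swept out by $J$ under the flow. Hence $J$ contains a point $q$ whose $\omega$-limit set is $\Lambda$.

The orbit of $q$ switches infinitely often, because $\Lambda$ contains the unstable manifold of the origin and so meets both $x>0$ and $x<0$.

It also has arbitrarily long and arbitrarily late intervals without a switch. To see this, note that it spends arbitrarily long times near the origin, where $z<\rho-1$. In that region
\begin{align*}
\frac{d}{dt}(x\dot x)&=\dot x^2-(\sigma+1)x\dot x+\sigma(\rho-1-z)x^2\\
&\ge-(\sigma+1)x\dot x.
\end{align*}
Just after a switch $x\dot x>0$, and this persists while $z<\rho-1$. Each such visit therefore contains at most one switch.

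Choose the phase $\psi_t(\cdot)$ continuously on $[0,\infty)\times J$. We claim that, for some $t_0>\varepsilon$, the orbit of $q$ has no switch in $[t_0-\varepsilon,t_0+\ell+\varepsilon]$ and
\begin{equation}
|\psi_t(q)-\psi_t(p)|>3\pi\quad(t_0\le t\le t_0+\ell).
\label{eq:twist}
\end{equation}
If $\Gamma$ has no switch, then $\psi_t(p)$ is bounded while $\psi_t(q)\to\infty$, so any sufficiently long and late switch-free interval of $q$ will do. If $\Gamma$ has a switch, then $\psi_t(p)=ct+O(1)$ with $c>0$. On a switch-free interval of $q$, the phase $\psi_t(q)$ varies by at most $2\pi$. The inequality in Eq.~\eqref{eq:twist} can then fail only within a subinterval of uniformly bounded length, and a sufficiently long interval proves the claim.

Thus, for each $s\in[0,\ell]$, the arc $\phi_sJ$ contains a point with no switch in $[t_0-\varepsilon,t_0+\varepsilon]$, and the time-$t_0$ phase varies along it by more than $3\pi$. Both properties are open. By (H1) and the compactness of $\Gamma$, they hold on $W^u_{\delta_1}(w)$ for all $w\in H$ near $\Gamma$. By the intermediate value theorem, the time-$t_0$ phase takes a value in $2\pi\mathbb Z$ on that arc.
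\end{proof}

\subsection{Zeros of Polynomials on Unstable Arcs}

On a single transcendental arc, a polynomial can have far more zeros than its degree. We use the transverse thickness of the horseshoe to find an arc on which the polynomial is not too small. The passage from such a bound to a zero count is classical; see Ref.~\cite{RY}.

\begin{proposition}\label{prop:zeros}
Fix $\delta$ as in \textup{(H3)}. There is a constant $C$ such that every nonzero polynomial $P$ of degree at most $d$, with $d\ge2$, has at most $Cd\ln d$ zeros on $W^u_{2\delta}(w)$ for some $w\in H$.
\end{proposition}

\begin{proof}
Let $\mathcal W=\bigcup_{w\in H}W^u_\delta(w)$, a compact subset of $\Lambda$, and let $M=\max_{\mathcal W}|P|$.

\emph{Interpolation nodes.} Proposition~\ref{prop:count} uses only the hyperbolic structure of $H$, so it also holds for the reversed flow. Fix $\alpha$ and $\delta_*$ for that version. By (H1), for small $\delta_2\le\delta$, every point of the surface
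\[
\mathcal S_w=\bigcup_{|s|\le\delta_2}W^u_{\delta_2}(\phi_sw)\subset\mathcal W
\]
remains within $\delta_*/3$ of the orbit of $w$ at corresponding negative times.

These surfaces vary continuously with $w$, and $\mathcal S_p$ is transverse to the stable direction at $p$. Hence there are $\delta_3>0$ and a solid parallelepiped $\Pi$ about $p$, with one edge in that direction, such that every segment crossing $\Pi$ parallel to this edge meets $\mathcal S_w$ for every $w\in W^s_{\delta_3}(p)\cap H$.

For large $t$, choose at least $e^{\alpha t}$ such points $w$ that are $(t,\delta_*)$-separated in backward time. On any one segment, the corresponding intersection points are $(t,\delta_*/3)$-separated in backward time. Their backward orbits lie in $\Lambda$. By Gronwall's inequality their mutual distances are at least $\delta_*e^{-Lt}/3$, where $L$ is a Lipschitz constant of Eq.~\eqref{eq:lorenz} on a ball containing $\Lambda$.

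Take $t=\alpha^{-1}\ln(d+1)+C$. Every segment then contains $d+1$ points of $\mathcal W$ at mutual distances at least $cd^{-L/\alpha}$.

\emph{Growth bound.} Lagrange interpolation on each segment gives
\[
\max_\Pi|P|\le(d+1)\bigl(Cd^{L/\alpha}\bigr)^dM\le e^{Cd\ln d}M.
\]
In particular, $M>0$. A polynomial of degree $d$ in one variable that is bounded by $1$ on an interval is bounded by $C^d$ on any fixed complex disc (Bernstein's lemma). Applying this along the three edge directions of $\Pi$ yields
\begin{equation}
|P\circ\gamma_w|\le e^{Cd\ln d}M
\label{eq:growth}
\end{equation}
on the unit disc, for every $w\in H$.

\emph{Zero count.} Choose $w$ so that $M$ is attained on $W^u_\delta(w)$, say at $\gamma_w(\zeta_0)$ with $|\zeta_0|\le\frac12$. Suppose $P\circ\gamma_w$ has $n$ zeros in $|\zeta|\le\frac12$. The Blaschke factor of each has modulus at most $4/5$ at $\zeta_0$. Dividing by these factors and applying the maximum principle, Eq.~\eqref{eq:growth} gives
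\[
M\le(4/5)^ne^{Cd\ln d}M.
\]
Hence $n\le Cd\ln d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Every invariant measure on $X$ is carried by $\Lambda$, so $h(X)=h(\Lambda)$. Since $D_X$ is nonincreasing in $\varepsilon$, Theorem~\ref{thm:upper} gives
\[
D_X(T,\varepsilon)\le Ce^{(h(\Lambda)+\eta+A\eta)T}
\]
for $\varepsilon\ge e^{-AT}$. As $\eta$ is arbitrary, this proves the upper bound.

For the lower bound it suffices to treat $X=\Lambda$ and $\varepsilon=\varepsilon_0$. Fix $0<\alpha<h(\Lambda)$ and a horseshoe with $h(H)>\alpha$. Choose the constants in this order: $\delta$ from (H3); $\delta_*$ from Proposition~\ref{prop:count}; $\delta_1$ with $2c_0\delta_1<\min(\delta,\delta_*)$; and $t_0,\delta'$ from Proposition~\ref{prop:both}.

Let $T$ be large and put $t=T-t_0$. For any $w\in H$, take the points $w_i$ of Proposition~\ref{prop:count} and set
\[
J_i=\phi_{-t}W^u_{\delta_1}(\phi_tw_i)\subset W^u_{2\delta}(w).
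\]
Points of $J_i$ follow $w_i$ within $c_0\delta_1<\delta_*/2$ during $[0,t]$, so the arcs $J_i$ are disjoint.

By Proposition~\ref{prop:both}, each $J_i$ contains a point that switches at time $T$ and a point with no switch in $[T-\varepsilon_0,T+\varepsilon_0]$. An exact predictor is positive at the first point and nonpositive at the second, so it vanishes somewhere on $J_i$. It thus has at least $e^{\alpha(T-t_0)}$ zeros on $W^u_{2\delta}(w)$, for every $w\in H$.

By Proposition~\ref{prop:zeros}, its degree $d$ satisfies
\begin{equation}
Cd\ln d\ge e^{\alpha(T-t_0)}.
\label{eq:lower}
\end{equation}
Therefore $\liminf_{T\to\infty}T^{-1}\ln D_\Lambda(T,\varepsilon_0)\ge\alpha$. Letting $\alpha\uparrow h(\Lambda)$ completes the proof.\hfill$\square$

\section{Discussion}
\label{sec:discussion}

\subsection{Principal Result: The Cost of an Exact Forecast}

Theorem~\ref{thm:sharp} can be read as a prediction horizon. At any fixed tolerance, the largest lead time attainable without error by a polynomial of degree $d$ is
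\begin{equation}
T_{\max}(d)=(1+o(1))\,\frac{\ln d}{h(\Lambda)}.
\end{equation}
Timing precision is cheap by comparison, since an exponentially small tolerance leaves the exponent unchanged.

\subsection{Other Detection Rules}

\emph{Combinations of signals.} Suppose an error-free alarm is any function of the signs of nonzero polynomials $P_1,\dots,P_k$. The decision is not constant on $J_i$, so the product $P_1\cdots P_k$ vanishes somewhere on each $J_i$. Equation~\eqref{eq:lower} then holds with $d=\sum_j\deg P_j$. This covers thresholds on evolution functions and on their differences. It also covers polynomial tests involving auxiliary variables, because $v=K-P$ is a polynomial in the state once the value of $K$ is fixed. None of these rules improves on the exponent in Eq.~\eqref{eq:law}.

\emph{Amplitude thresholds.} If $X$ contains a neighborhood of the origin, no rule $|Q|>\mathcal A_{\rm th}>0$ with $Q=-\dot P$ and polynomial $P$ is exact. The points $\phi_{-T}(0,y,0)$, $y\ne0$, switch at time $T$ and tend to the origin as $y\to0$, while $Q$ vanishes at the origin. This is why our alarm is a sign change.

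\subsection{Limitations}

Apart from Proposition~\ref{prop:quadratic}, the predictors are obtained by an existence argument. We do not give their coefficients, the constant in Theorem~\ref{thm:upper}, or the least degree at a particular moderate lead time. The state is assumed to be known exactly, and no robustness to noise is claimed. The theorems measure degree, which is different from the number of arithmetic operations needed for a forecast.

\section{Conclusions}

\emph{Exact prediction.} The numerical scores of Ref.~\cite{Toledo2} can be replaced by proved values of $100\%$ sensitivity and no false positives. This holds for all positive parameters, on every orbit of any compact forward-invariant region, and at any prescribed lead time and tolerance. On the canonical attractor, degree two suffices for a short warning.

\emph{Optimal rate.} On that attractor the least degree is $e^{(h(\Lambda)+o(1))T}$, and combining several polynomial tests cannot lower the exponent of the total degree.

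Two questions remain open. One is the size of the subexponential factor in the degree. The other is whether the Kolmogorov--Sinai entropy of the physical measure replaces $h(\Lambda)$ when a fixed positive error rate is allowed.

\end{document}
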